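# Shrub-depth beyond graphs: stability, expressive power and the cost of MSO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mählmann proved that a hereditary class of graphs has bounded shrub-depth if and only if it is MSO-stable, if and only if FO and MSO have the same expressive power on it. We prove these equivalences for every finite relational signature. Assuming EXP ≠ NEXP, we show that the same classes are exactly those with elementary MSO model checking, which answers a question of Gajarský and Hliněný. For graphs, we reduce Mählmann's obstructions from three flipped paths to the optimal two, and we disprove his conjecture on flips of a single path.

## 1. Introduction

Classes consist of finite structures over a finite relational signature and are closed under isomorphism. A class is *hereditary* if it is closed under induced substructures. An *FO-transduction* adds a fixed number of arbitrary unary predicates (colours) and then applies a fixed one-dimensional FO-interpretation. A class has *bounded shrub-depth* if it is contained in the image of a class of trees of bounded height under an FO-transduction. For graphs this is the usual notion [6].

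A formula $\varphi(\bar x,\bar y)$ has the *order property* on a class if members of the class contain arbitrarily long sequences with $\varphi(\bar a_i,\bar b_j)\Leftrightarrow i<j$. A class is *$\mathcal L$-stable* if no formula of the logic $\mathcal L$ has the order property on it. It is *monadically $\mathcal L$-stable* if this remains true after adding any fixed number of colours.

A *$k$-flip* of a graph partitions the vertices into at most $k$ parts and complements adjacency between some pairs of parts, possibly equal. A *flipped $mP_t$* is a flip of $m$ disjoint $t$-vertex paths whose parts are the *layers*; the $j$th layer consists of the $j$th vertices of all the paths. A *flipped $H_t$* is a flip of the half-graph of order $t$ whose parts are its two sides.

### Previous results

Mählmann [11, Theorem 1.1] proved that the following are equivalent for a hereditary class of **graphs**:

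- bounded shrub-depth;
- excluding, for some $t$, all flipped $H_t$ and all flipped $3P_t$ (or $tP_t$);
- MSO-stability or CMSO-stability, monadic or not;
- not FO-interpreting all paths in one dimension;
- FO and MSO having the same expressive power.

He asked whether $2P_t$ suffices. His theorem builds on two earlier results. Ossona de Mendez, Pilipczuk and Siebertz [12] showed that graph classes of unbounded shrub-depth FO-transduce all paths. Gajarský and Hliněný [4] showed that, for bounded shrub-depth, FO and MSO coincide and MSO model checking has elementary dependence on the formula.

Gajarský and Hliněný asked whether any hereditary graph class of unbounded shrub-depth has such an algorithm. Lampis [9] ruled this out for paths unless E = NE. The obstacle in the general case is that no efficient way to construct the obstructions is known; see [11, Section 7] and Jedelský [7].

For higher arities, Przybyszewski and Toruńczyk [13] characterised the weaker property of monadic FO-stability. To my knowledge, the shrub-depth dichotomies of [11, 12] have not been proved in that setting.

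### New results

**Theorem 1.** *Let $\mathcal C$ be a hereditary class over any finite relational signature. The following are equivalent.*

1. *$\mathcal C$ has bounded shrub-depth.*
2. *$\mathcal C$ does not FO-transduce the class of all paths.*
3. *$\mathcal C$ is MSO-stable.*
4. *$\mathcal C$ is monadically CMSO-stable.*
5. *FO and MSO have the same expressive power on $\mathcal C$.*

*These conditions imply the next one, and are equivalent to it if EXP ≠ NEXP.*

6. *For some elementary function $f$ and constant $c$, an algorithm decides $A\models\varphi$ in time $f(|\varphi|)\,|A|^c$ for all $A\in\mathcal C$ and MSO sentences $\varphi$.*

*If $\mathcal C$ is a class of graphs, then (1)–(5) are also equivalent to:*

7. *For some $t$, $\mathcal C$ excludes all flipped $H_t$ and all flipped $2P_t$.*

Some remarks on the statement:

- CMSO-stability and monadic MSO-stability lie between (3) and (4), so they are equivalent too.
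- Conditions (1), (2) and (4) are equivalent for all classes, because a class and its hereditary closure transduce each other. This extends the dichotomy of [12] to all arities.
- The lower bound makes no computability assumption on $\mathcal C$ and is new even for graphs. Its hypothesis is stronger than the E ≠ NE used for paths.
- The number 2 in (7) is optimal, since every $t$-vertex graph is a flipped $1P_t$.
- In higher arity, (2) cannot be stated with Mählmann's parameter-free interpretations. Finite cyclic orders form an unstable hereditary class. They are vertex-transitive, so they do not interpret $P_3$ in one dimension.

Mählmann [11, Section 7] conjectured that for every graph class of unbounded shrub-depth there is $k$ such that the class contains, as induced subgraphs, a flipped $H_t$ for every $t$ or a $k$-flip of $P_t$ for every $t$.

**Theorem 2.** *This conjecture is false.*

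The structural proof uses only stability of atomic formulas, and does not rely on the graph dichotomies. It is inspired by the forking decompositions of Baldwin and Shelah [1] and their use in [5, 13].

## 2. Quoted tools

Besides basic model theory, we use the following results.

- **(T1)** If a bijection between two finite coloured graphs preserves the isomorphism types of rooted balls of radius $3^q$, then the graphs satisfy the same FO sentences of quantifier rank $q$ [3].
- **(T2)** For each signature and each $q$ there is $m$ such that the rank-$q$ MSO type of a disjoint union is determined by the numbers of summands of each rank-$q$ type, counted up to $m$ (see [2]).
- **(T3)** Coloured trees of bounded height satisfy condition (6) [4] and condition (4) [11].
- **(T4)** If the class of paths satisfies (6), then E = NE [9], and hence EXP = NEXP.
- **(T5)** Let $\Lambda\in\mathrm{NE}$ be a set of integers written in binary. There is an FO sentence $\chi$ with one relation symbol $R$ besides $<$ such that, for large $n$, we have $n\in\Lambda$ if and only if $(\{0,\dots,n-1\},<,R)\models\chi$ for some $R$. This is the spectrum theorem [8], with the relations merged into one using the order.

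Fix a hereditary class $\mathcal C$ and a bound $r\ge2$ on the arities. Let $T$ be the set of FO sentences true throughout $\mathcal C$. By heredity, every finite substructure of a model of $T$ belongs to $\mathcal C$.

## 3. Links and a trichotomy

Suppose for now that no atomic formula, under any partition of its variables, has the order property on $\mathcal C$. Then all quantifier-free formulas are stable in models of $T$.

Let $M\prec N$ be models of $T$ with $M$ countably infinite. The notions below are unchanged by extending $N$ elementarily, so we may take $N$ to be $\aleph_1$-saturated and strongly $\aleph_1$-homogeneous.

Write $\bar a\equiv\bar b$ if the tuples have the same *quantifier-free* type over $M$. We reserve $\operatorname{tp}$ for full types. An *$M$-map* is a partial map $f$ with $\bar a\equiv f(\bar a)$ for all tuples in its domain.

Write $X\perp Y$ if every quantifier-free formula over $M\cup Y$ that is satisfied by a tuple from $X$ is satisfied by a tuple from $M$. This relation passes to subsets, is unaffected by adding elements of $M$, and implies $X\cap Y\subseteq M$. It has four standard properties.

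- **(I1)** $X\perp Y$ implies $Y\perp X$.
- **(I2)** If $\bar a\perp\bar b$, $\bar a'\perp\bar b'$, $\bar a\equiv\bar a'$ and $\bar b\equiv\bar b'$, then $\bar a\bar b\equiv\bar a'\bar b'$.
- **(I3)** If $X\perp Y\cup Z$ and $Y\perp Z$, then $X\cup Y\perp Z$.
- **(I4)** For countable $Y$, every full type over $M$ has a realisation $\bar a$ with $\operatorname{tp}(\bar a/MY)$ finitely satisfiable in $M$. In particular $\bar a\perp Y$.

Here (I3) is immediate and (I4) is the existence of coheirs. For (I1) and (I2), let $\bar a\perp\bar b$. Take ultrafilters $\mathcal U,\mathcal V$ on powers of $M$ converging to the quantifier-free types of $\bar a$ over $M\bar b$ and of $\bar b$ over $M$. Stability allows us to exchange limits. So, for quantifier-free $\varphi$ over $M$,
$$\varphi(\bar a,\bar b)=\lim_{\bar x\to\mathcal U}\lim_{\bar y\to\mathcal V}\varphi(\bar x,\bar y)=\lim_{\bar y\to\mathcal V}\varphi(\bar a,\bar y).$$
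Both properties follow.

A *link* is a nonempty set $e\subseteq N\setminus M$ of size at most $r$ that has no partition into nonempty sets $e_1\perp e_2$. Being a link is preserved by $M$-maps. For $X\subseteq N\setminus M$, let $\Gamma(X)$ be the graph on $X$ in which two elements are adjacent if they lie in a common link contained in $X$.

**Lemma 3.** *Disjoint sets $X,Y\subseteq N\setminus M$ satisfy $X\perp Y$ if and only if no link contained in $X\cup Y$ meets both.*

*Proof.* The forward direction is clear. For the converse we may assume that $X$ and $Y$ are finite and nonempty.

First suppose $|X\cup Y|\le r$, and use induction on this size. Since $X\cup Y$ is not a link, it splits into nonempty sets $C_1\perp C_2$. Put $X_i=X\cap C_i$ and $Y_i=Y\cap C_i$. By induction $X_i\perp Y_i$. By (I1) and (I3), we get $C_2\cup X_1\perp Y_1$ and $X\perp Y_2$. Thus $Y_1\perp Y_2\cup X$ and $Y_2\perp X$, and (I3) gives $Y\perp X$.

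In general, enumerate the sets as $\bar x,\bar y$, and choose $\bar x'\equiv\bar x$ with $\bar x'\perp\bar y$. Applying (I2) to subtuples of total length at most $r$ gives $\bar x'\bar y\equiv\bar x\bar y$. Hence $\bar x\perp\bar y$. ∎

Call a family of disjoint subsets of $N\setminus M$ *free* if no link in their union meets two of them. Lemma 3 and (I2) give:

**(F)** If the families $(X_i)$ and $(f(X_i))$ are free and $f$ is an $M$-map on each $X_i$, then $f$ is an $M$-map on $\bigcup_i X_i$.

Exactly one of the following holds for $\mathcal C$.

- **Case A.** Some atomic formula has the order property on $\mathcal C$.
- **Case B.** Case A fails, and the graphs $\Gamma(X)$, over all $M,N$ and finite $X$, contain arbitrarily large finite distances.
- **Case C.** Case A fails, and all these finite distances are at most some $\ell$.

We prove (1), (5) and (6) in Case C. In Cases A and B we prove that (2), (3) and (5) fail, and that (6) implies EXP = NEXP.

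This suffices for conditions (1)–(6). Indeed, (1) implies (4) by (T3), since formulas and colours pull back along transductions. Condition (4) implies (3), and it implies (2) because paths are MSO-unstable.

## 4. Case C: bounded shrub-depth

### 4.1 Components are definable

**Lemma 4.** *If $a,b\notin M$ and $\operatorname{tp}(b/Ma)$ is finitely satisfiable in $M$, then $a$ and $b$ lie in different components of $\Gamma(N\setminus M)$.*

*Proof.* Otherwise there is a finite tuple $\bar c$ outside $M$, starting with $a,b$, such that $\Gamma(\bar c)$ is connected. We join copies of $\bar c$ into a long chain.

Let $\varphi_0,\varphi_1,\dots$ axiomatise $\operatorname{tp}(\bar c/M)$, with $\varphi_0$ trivial and each formula implying the previous one. For $u,v\in M$, let $g(u,v)$ be a tuple in $M$ that starts with $u,v$ and satisfies $\varphi_n$ for the largest possible $n$. A largest $n$ exists because $a\ne u$.

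Let $(N',g)$ be an $\aleph_1$-saturated elementary extension of $(M,g)$. For all $n,u,v$, it satisfies $\exists\bar z\,\varphi_n(u,v,\bar z)\to\varphi_n(g(u,v))$. So $g$ maps every realisation of $\operatorname{tp}(ab/M)$ to a realisation of $\operatorname{tp}(\bar c/M)$.

Take ultrafilters $\mathcal U,\mathcal V$ on $M$ converging to $\operatorname{tp}(a/M)$ and $\operatorname{tp}(b/Ma)$. Choose elements of $N'$ in the order
$$a_1,\ a_2,\ b_1,\ a_3,\ b_2,\ a_4,\ b_3,\ \dots$$
Each $a_i$ realises the limit type of $\mathcal U$, and each $b_i$ that of $\mathcal V$, over $M$ and the earlier elements, in the language with $g$. Then $a_ib_i$ and $a_{i+1}b_i$ both realise $\operatorname{tp}(ab/M)$.

Let $C_i$ be the set of entries of $g(a_i,b_i)$ and $g(a_{i+1},b_i)$, and let $X=C_1\cup\dots\cup C_n$. The graph $\Gamma(X)$ is connected. At any cut of the displayed sequence, the type of the later elements over $M$ and the earlier ones is finitely satisfiable in $M$. Since $M$ is closed under $g$,
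$$\bigcup_{i>j}C_i\ \perp\ \bigcup_{i<j}C_i\qquad\text{for every }j.$$

Give each element of $X$ the index of some $C_i$ containing it, using $1$ for $a_1$ and $n$ for $a_{n+1}$. By the last display, the indices in a link form an interval. So $a_1$ and $a_{n+1}$ have distance at least $(n-1)/(r-1)$. For large $n$ this exceeds $\ell$. ∎

**Lemma 5.** *For $a\notin M$, the component $K$ of $a$ in $\Gamma(N\setminus M)$ is definable over $Ma$.*

*Proof.* We first show that $b\notin K$ if and only if $\operatorname{tp}(b/Ma)$ is finitely satisfiable in $M$. One direction is Lemma 4, and the case $b\in M$ is trivial.

Let $b\notin K\cup M$. By (I4), choose $b'$ realising $\operatorname{tp}(b/M)$ with $\operatorname{tp}(b'/Ma)$ finitely satisfiable in $M$. Then $b'\notin K$. An automorphism $\alpha$ over $M$ sends $b$ to $b'$, and so sends the component $L$ of $b$ onto the component $L'$ of $b'$. Apply $\alpha$ on $L$, apply $\alpha^{-1}$ on $L'$ if $L'\ne L$, and fix everything else. By (F) this is an automorphism. It fixes $Ma$, so $\operatorname{tp}(b/Ma)=\operatorname{tp}(b'/Ma)$, as required.

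It follows that $K$ is the union of the countable directed family $\mathcal D$ of $Ma$-definable sets disjoint from $M$.

Next we show that each $D\in\mathcal D$ has a superset $D^+\in\mathcal D$ with $D\perp N\setminus D^+$. By Lemma 3, $K\perp N\setminus K$. So (I2) gives
$$\varphi(\bar x,\bar y)\leftrightarrow\varphi(\bar x,\bar y')$$
whenever $\varphi$ is atomic, $\bar x$ is a possibly empty tuple from $D$, and $\bar y\equiv\bar y'$ lie outside $K$. There are finitely many atomic formulas up to renaming. By saturation, there are $D^+\supseteq D$ in $\mathcal D$ and a finite set $\Delta$ of formulas over $M$ such that the equivalence holds whenever $\bar y,\bar y'$ avoid $D^+$ and agree on $\Delta$.

Given $\bar b$ outside $D^+$ and $\bar m$ in $M$, use $M\prec N$ to choose $\bar b'$ in $M$ such that corresponding subtuples of $\bar b\bar m$ and $\bar b'\bar m$ agree on $\Delta$. These two tuples have the same quantifier-free type over $D$. Hence $N\setminus D^+\perp D$.

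Finally, put $D_0=\{a\}$ and $D_{i+1}=D_i^+$. A link that meets $D_i$ without being contained in it must meet $D_{i+1}\setminus D_i$. So every link meeting $D_i$ lies in $D_{i+r}$. Distances in $K$ are at most $\ell$, and therefore $K=D_{r\ell}$. ∎

Let $E$ be an equivalence relation. A relation is *$E$-local* if each of its tuples lies within one $E$-class. Call a definable $E$ on $N$ *separating* if every definable relation is a Boolean combination of definable $E$-local relations, applied to subtuples of its variables. Parameters are allowed throughout. Note that $E$ itself is $E$-local.

**Lemma 6.** *For every $a\notin M$ there is an $M$-definable separating equivalence relation in which the class of $a$ is disjoint from $M$.*

*Proof.* Write the component of $a$ as $\theta(N,a)$, with $\theta$ over $M$. Put $p=\operatorname{tp}(a/M)$ and $K_u=\theta(N,u)$. For each $u$ realising $p$, the set $K_u$ is the component of $u$. So the following hold for realisations of $p$.

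- We have $u\in K_u$, and any two sets $K_u,K_{u'}$ are equal or disjoint.
- Suppose $K_{u_1},\dots,K_{u_s}$ are distinct, where $s\le r$, each $\bar x_i$ lies in $K_{u_i}$, and $\bar y$ avoids all these sets. Then the truth of an atomic formula $\varphi(\bar x_1,\dots,\bar x_s,\bar y)$ is determined by the separate types of $\bar x_1,\dots,\bar x_s,\bar y$ over $M$.

By saturation, both statements hold for all realisations of some $\psi\in p$, with the types restricted to a finite set of formulas. Let the classes of $E$ be the sets $K_u$ with $\psi(u)$, together with the remainder of $N$. The class of $a$ is its component, which avoids $M$. Every atomic formula is a Boolean combination of the required kind.

Such combinations are closed under substituting parameters, so it remains to handle $\exists y$. In disjunctive normal form, each disjunct can be taken to specify the partition of the variables into $E$-classes, and one local relation for each block. If $y$ shares its block, project that relation. Otherwise we must express that some class meeting a definable set $Q$ contains none of the other variables. This is always true if $Q$ meets infinitely many classes. If not, it is a Boolean combination of unary conditions $E(x_i,c)$ for finitely many representatives $c$. ∎

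### 4.2 Decomposition schemes

Fix an ambient structure. A *piece* is a nonempty definable set $X$ with a finite list of definable relations on it.

*Schemes* are finite syntactic objects, defined recursively. The trivial scheme is obeyed by the one-element pieces. Any other scheme consists of:

- ambient formulas $\eta(x,y;\bar z)$ and $\chi_1(\bar x_1;\bar z),\dots,\chi_s(\bar x_s;\bar z)$;
- a list of quantifier-free formulas in symbols $E,Q_1,\dots,Q_s$;
- finitely many subschemes.

A piece on $X$ *obeys* this scheme if, for some value of $\bar z$ in the ambient structure:

- on $X$, the formula $\eta$ defines an equivalence relation $E$, and the $\chi_i$ define $E$-local relations $Q_i$;
- the listed quantifier-free formulas define the relations of the piece;
- each $E$-class, with the restrictions of the $Q_i$, obeys one of the subschemes.

There are countably many schemes. Obeying a given scheme is a first-order property of the parameters defining the piece.

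**Proposition 7.** *There are finitely many schemes such that every member of $\mathcal C$, as a piece of itself, obeys one of them.*

*Proof.* By compactness it suffices to show that every model of $T$ obeys some scheme. A finite piece does: take $E$ to be equality, with a unary relation for each element. So let $N\models T$ be infinite. We may assume it is saturated and homogeneous as above.

Call a nonempty definable set *bad* if some piece on it obeys no scheme. Bad sets are infinite.

If $X$ is bad and $E$ is separating, then the intersection of $X$ with some $E$-class is bad. To see this, take any piece on $X$ and express its relations by finitely many $E$-local relations. If no intersection is bad, each nonempty intersection obeys some scheme with these relations. By saturation finitely many schemes suffice, so the original piece obeys a scheme.

Suppose $X_0=N$ is bad. Given a bad $X_i$, choose:

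- an element $a_i\in X_i$ different from all earlier ones;
- a countable $M_i\prec N$ containing $a_i$ and all earlier $M_j$;
- a separating $E_i$ definable over $M_i$ (the one-class relation is always available);
- a bad intersection $X_{i+1}$ of $X_i$ with an $E_i$-class.

By bookkeeping, arrange that every separating relation definable over $M=\bigcup_iM_i$ occurs as some $E_i$.

Let $a$ realise the limit of the types $\operatorname{tp}(a_i/M)$ along a nonprincipal ultrafilter. Then $a\notin M$. For every $i$, all $a_j$ with $j>i$ are $E_i$-equivalent to $a_{i+1}\in M$, and hence so is $a$. This contradicts Lemma 6. ∎

**Conditions (1) and (6).** Unfold a scheme obeyed by $A\in\mathcal C$. This gives a rooted tree of bounded height whose nodes are pieces and whose leaves are the elements of $A$. Colour each node by its scheme, and each leaf also by the isomorphism type of its piece.

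The relations of all pieces are uniformly FO-definable in this tree, by induction from the leaves. Indeed, $E$ means "below the same child", and $Q_i(\bar x)$ means that $\bar x$ lies below one child and satisfies $Q_i$ there. This proves (1).

The tree is computable in polynomial time, by trying all schemes and parameter tuples at each node. So (T3) gives (6).

**Condition (5).** We show by induction on the scheme that the rank-$q$ MSO type of a piece obeying it is FO-definable from the parameters of the piece. This is clear for one-element pieces.

Otherwise, existentially quantify a value of $\bar z$ witnessing the scheme. Each $E$-class is a piece defined using one further parameter, so its type is FO-definable by induction. FO can count the classes of each type up to the threshold in (T2). This determines the type of $(X,E,Q_1,\dots,Q_s)$, and hence that of the piece.

## 5. Case A: definable linear orders

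A *ladder* in a model of $T$ consists of:

- a finite set $S$ and a sequence $(\bar a_i)_{i\in\mathbb Q}$ indiscernible over $S$, with all entries distinct and outside $S$;
- subtuples $\bar b_i,\bar c_i$ of $\bar a_i$, given by two fixed sets of coordinates that together cover all coordinates;
- a quantifier-free $\alpha$ over $S$ with $\alpha(\bar b_i,\bar c_j)\Leftrightarrow i<j$ for all $i\ne j$.

A ladder exists by Ramsey's theorem and compactness: move the constant coordinates into $S$ and identify repeated coordinates. Choose one minimising $|\bar b_i|+|\bar c_i|$. We call indices *rows* and coordinates *columns*.

Let $A_n\in\mathcal C$ be the substructure on $S$ and rows $0,1,\dots,n+1$. Its size is $s+kn$ for constants $s$ and $k\ge1$. By indiscernibility, it can be built from a fixed finite table in time polynomial in $n$.

**Lemma 8.** *One FO formula defines a linear order of the universe in a suitable colouring of each $A_n$.*

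*Proof.* Colour the columns, and individually colour the elements of $S$ and of rows $0$ and $n+1$.

Let $\bar x$ have the same columns as $\bar b_i$, with entries in rows $1,\dots,n$. We claim that $\bar x$ lies in a single row if and only if $\alpha(\bar x,\bar c_0)$ and $\alpha(\bar x,\bar c_{n+1})$ differ.

The forward direction is clear. If the values differ, then $\alpha(\bar x,\bar c_j)$ changes as $j$ crosses some row $i$ used by $\bar x$. Add the entries of $\bar x$ from other rows to $S$, restrict to rows in $(i-1,i+1)$, and drop unused columns. After possibly negating $\alpha$, this is a ladder. By minimality, $\bar x$ uses no other row.

Thus $\{\bar b_1,\dots,\bar b_n\}$ is definable, and symmetrically so is $\{\bar c_1,\dots,\bar c_n\}$. The sets $\{j\in[n]:\alpha(\bar b_i,\bar c_j)\}$ strictly decrease with $i$. This orders the $\bar b_i$, and the $\bar c_j$ are ordered similarly. So each column is definably ordered. Concatenate these orders and the individually coloured elements. ∎

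Condition (3) fails by the definition of Case A, and (2) fails by Lemma 8.

Given an MSO sentence $\varphi$ about paths, form $\varphi'$ as follows. It guesses a colouring for which the formula of Lemma 8 defines a linear order of the universe. It discards the first $s$ elements, keeps every $k$th remaining element, and evaluates $\varphi$ on the path of consecutive kept elements. Then $|\varphi'|=O(|\varphi|)$ and
$$A_n\models\varphi'\iff P_n\models\varphi.$$
By (T4), condition (6) implies EXP = NEXP.

In particular, MSO defines the parity of $n$ on the structures $A_n$. FO does not. For $n\ge2^q$, Duplicator wins the $q$-round Ehrenfeucht–Fraïssé game on the row orders of $A_n$ and $A_{n+1}$. The strategy lifts to the structures by preserving columns and fixing $S$. So (5) fails.

## 6. Case B: bundles of thick paths

### 6.1 The obstructions

Fix $t\ge3$. Take a shortest path $v_0,\dots,v_t$ in some $\Gamma(X)$, and links $e_i\subseteq X$ containing $v_{i-1}$ and $v_i$. Put $B=e_1\cup\dots\cup e_t$. Then $\Gamma(B)$ is connected and $|B|\le rt$.

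The *level* of a vertex is its distance from $v_0$ in $\Gamma(B)$. The vertex $v_i$ has level $i$, and the elements of $e_i$ have level $i-1$ or $i$. So level $j$ is contained in $e_j\cup e_{j+1}$, and hence in the closed neighbourhood of $v_j$. Every closed neighbourhood has at most $d:=4r$ elements.

By (I4), choose copies $B_1,B_2,\dots$ of $B$ over $M$ with $B_i\perp\bigcup_{j<i}B_j$. Let $\Omega$ be their union, and let $\pi:\Omega\to B$ be the projection. Every link in $\Omega$ lies in one copy, as one sees by considering the last copy it meets. Thus $\Gamma:=\Gamma(\Omega)$ is a disjoint union of copies of $\Gamma(B)$. Applying (F) to the components of induced subgraphs gives:

**(M)** A bijection between subsets of $\Omega$ that preserves $\pi$, and adjacency and non-adjacency in $\Gamma$, is an $M$-map.

These bundles generalise the flipped $mP_t$. We have no control over the relations on $B$. The next lemma recovers the links uniformly nonetheless, extending the near-twin argument of [11].

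**Lemma 9.** *There are a number $m_0$ and a parameter-free FO-interpretation, both depending only on the signature, with the following property. For each such $B$ there is $S\subseteq M$ of size $t^{O(1)}$ such that, whenever a finite $Z\subseteq\Omega$ contains $m_0$ whole copies, the interpretation maps*
$$A(Z):=N[S\cup Z]\in\mathcal C$$
*to $\Gamma(Z)$.*

*Proof.* Tuples in this proof have length at most $r$. Put $k=2rd$, and take $m_0$ sufficiently large in terms of $r$.

Two tuples of equal length *agree on* a set $Y$ if they satisfy the same atomic formulas with parameters in $Y$. For $\bar u,\bar v$ in $\Omega$, let $U(\bar u,\bar v)$ be the closed neighbourhood of their entries in $\Gamma$. It has at most $k$ elements. By (M), if $\bar u\equiv\bar v$ are placed in the same positions of their copies, they agree away from this neighbourhood. More generally, Lemma 3 and (I2) show that any $\bar u\equiv\bar v$ agree on $M\cup(\Omega\setminus U(\bar u,\bar v))$.

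By (M), there are $t^{O(1)}$ classes of tuples under $\equiv$. For each two distinct classes of equal length, take the parameters of an atomic formula distinguishing them. This gives a set $S\subseteq M$ of size $t^{O(1)}$ such that, for all tuples in $\Omega$,
$$\bar u,\bar v\text{ agree on }S\cup(\Omega\setminus U(\bar u,\bar v))\quad\Longrightarrow\quad\bar u\equiv\bar v.\tag{$*$}$$
Shrink $S$ to an inclusion-minimal set satisfying $(*)$. Below, "outside $D$" means on $(S\cup Z)\setminus D$.

*Step 1. Tuples in $Z$ satisfy $\bar u\equiv\bar v$ if and only if they agree outside some $D\subseteq Z$ with $|D|\le k$.*

For the forward direction, take $D=U(\bar u,\bar v)\cap Z$. Conversely, suppose $\bar u\not\equiv\bar v$, and let $D$ be given. By $(*)$, an atomic formula with parameters $\bar w$ in $S\cup(\Omega\setminus U(\bar u,\bar v))$ distinguishes them. Move the entries of $\bar w$ that lie in $\Omega$, copy by copy, into distinct whole copies in $Z$ avoiding $D,\bar u,\bar v$. By (M), the new parameters still distinguish the tuples.

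*Step 2. The set $S$ is uniformly definable.*

Call $z$ *critical* for a pair $(\bar u,\bar v)$ of tuples in $S\cup Z$ if, for some $D\subseteq S\cup Z$ with $|D|\le k$, they agree outside $D\cup\{z\}$ but not outside $D$. We claim that $z\in S$ if and only if $z$ is critical for $d^r+1$ pairs with pairwise disjoint sets of entries. This is a first-order condition.

Let $z\in S$. By minimality, some $\bar u\not\equiv\bar v$ agree on $(S\setminus\{z\})\cup(\Omega\setminus U(\bar u,\bar v))$. By permuting copies, we can place this pair inside any $2r$ whole copies in $Z$. Step 1 shows that $z$ is critical for each placement, with $D=U(\bar u,\bar v)$. This gives enough disjoint pairs.

Now let $z\in Z$ be critical for $(\bar u,\bar v)$, with witness $D$. Take distinguishing parameters $\bar w$ outside $D$. They must include $z$. Let $W$ be the component of $z$ in the subgraph of $\Gamma$ induced by the entries of $\bar w$ in $\Omega$.

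Suppose no entry of $\bar u,\bar v$ is within distance $r$ of $z$. By (M), we can then move $W$ to a whole copy avoiding $D,\bar u,\bar v,\bar w$. This gives distinguishing parameters outside $D\cup\{z\}$, a contradiction. So each pair for which $z$ is critical meets a fixed ball with at most $d^r$ elements. The claim follows.

*Step 3. Links are uniformly definable.*

By Steps 1 and 2, the relation $\equiv$ is definable on tuples in $Z$. Let $\bar x,\bar y$ be disjoint nonempty tuples in $Z$ of total length at most $r$. Then $\bar x\perp\bar y$ if and only if $Z$ contains $rd+1$ pairwise disjoint tuples $\bar x'$ with $\bar x'\bar y\equiv\bar x\bar y$.

For the forward direction, move $\bar x$ to unused whole copies and apply (I2). Conversely, one of the tuples $\bar x'$ avoids the closed neighbourhood of $\bar y$. Then $\bar x'\perp\bar y$, and so $\bar x\perp\bar y$.

Hence the links in $Z$ are definable, and so is $\Gamma(Z)$. ∎

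### 6.2 Conditions (2), (3) and (5) fail

Interpret $\Gamma(Z)$ and colour one copy of $v_0,\dots,v_t$, or of an initial segment. This transduces all paths, so (2) fails.

For $1\le i,j\le t/2$, there is a path from $v_0$ to $v_{2i}$ avoiding the closed neighbourhood of $v_{2j}$ if and only if $i<j$. By Lemma 9, one MSO formula without colours expresses this in $A(Z)$. So (3) fails.

For (5) we adapt the end-deletion argument of [11]. Put
$$L^-=B\setminus(e_2\cup\dots\cup e_t),\qquad L^+=B\setminus(e_1\cup\dots\cup e_{t-1}).$$
These sets are disjoint, and each has between $1$ and $r-1$ elements. Removing either or both from $B$ leaves a union of consecutive links $e_i$, whose link graph is connected.

Start with $m_0+2$ copies. Form $Z_1$ by removing $L^-$ and $L^+$ from the first copy. Form $Z_2$ by removing $L^-$ from the first copy and $L^+$ from the second. Then $\Gamma(Z_i)$ has exactly $i$ components whose size is not congruent to $|B|$ modulo $2r$.

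MSO can count vertices modulo $2r$ in connected graphs of degree at most $d$. It guesses a distance-two colouring, a spanning tree encoded by the colours of parents, and the residues of the subtree sizes. The residue of $|B|$ is constant for infinitely many $t$. So one MSO sentence distinguishes $A(Z_1)$ from $A(Z_2)$ for all those $t$.

Let $G_i$ be the subgraph of $\Gamma$ induced by $Z_i$, coloured by $\pi$, with the elements of $S$ added as individually coloured isolated vertices. By (M), the same quantifier-free formulas define $A(Z_i)$ in $G_i$ for $i=1,2$.

Exchange the first two copies on the levels above $t/2$. This is a bijection from $G_1$ to $G_2$ that preserves rooted balls of radius less than $t/2-1$. By (T1), no fixed FO sentence distinguishes $A(Z_1)$ from $A(Z_2)$ for large $t$. So (5) fails.

### 6.3 Condition (6) implies EXP = NEXP

We may be unable to construct the bundle for a given $t$. We therefore use exponentially many copies of a short bundle, try every possible description of it, and verify the answers.

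We need the following counting device of Lampis [9]. Let $\tau_0=1$ and $\tau_{h+1}=2^{\tau_h}$.

**Lemma 10.** *One can construct, in time $2^{O(h)}$, an MSO formula $\mathrm{eq}_h(X,Y)$ with the following property. For sets inducing possibly empty paths in a graph, it implies $|X|=|Y|$, and it holds whenever $|X|=|Y|\le\tau_h$.*

*Proof.* The case $h=0$ is trivial. The formula $\mathrm{eq}_{h+1}$ orients both paths and cuts each into consecutive nonempty blocks followed by a remainder. It requires the remainders to satisfy $\mathrm{eq}_h$. It also requires that, for any two blocks, each initial segment of one is $\mathrm{eq}_h$-related to an initial segment of the other. All blocks then have equal length, and corresponding positions are definable.

The formula next guesses bits so that the blocks of each path read $0,1,2,\dots$ in binary. It requires that both paths end with the same number, or that neither has a block. This implies $|X|=|Y|$. Blocks of length $\tau_h$ handle all lengths up to $\tau_{h+1}$. The construction uses a constant number of occurrences of $\mathrm{eq}_h$. ∎

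Assume (6). Let $\Lambda\in\mathrm{NE}$, and take $\chi$ from (T5), with $R$ of arity $k\ge1$. Let $n$ be a large input with $b$ bits, and put $t=(k+1)b$.

For $\bar\imath\in\{0,\dots,n-1\}^k$, let $m(\bar\imath)-1$ be the number with digits $(n,i_1,\dots,i_k)$ in base $2^b$. It has exactly $t$ bits. Let $A_{\bar\imath}=A(Z)$, where $Z$ consists of $m(\bar\imath)\ge m_0$ whole copies of a fixed $B$ for this $t$. Choose the least $h$ with $\tau_h\ge rt$. Then $\mathrm{eq}_h$ compares the lengths of all induced paths in $\Gamma(Z)$ correctly.

We define an MSO sentence $\Phi_h$, evaluated through the interpretation of Lemma 9. In each component it guesses an induced path, divided into $k+1$ consecutive nonempty fields, with a bit on each vertex. It checks that:

- all fields in all components have the same length;
- the binary numbers on the paths are distinct;
- the predecessor of every nonzero number also occurs;
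- the largest number has leading bit $1$.

Such a guess exists, because each component contains an induced path on $t$ vertices. In every such guess the numbers are $0,\dots,m(\bar\imath)-1$ and the paths have exactly $t$ vertices. So the fields of the largest number are $(n,\bar\imath)$.

The components labelled $(j,0,\dots,0)$ with $j<n$ now represent $\{0,\dots,n-1\}$. Sets of components labelled $(0,j_1,\dots,j_k)$, with all $j_p<n$, represent $k$-ary relations on this set. Fields can be compared using $\mathrm{eq}_h$. So $\Phi_h$ can finish by asserting:

> Some relation satisfies $\chi$, and the lexicographically least such relation contains the tuple in the last $k$ fields of the largest number.

We have $|\Phi_h|=2^{O(\log^*t)}$. Since $f$ is elementary, $f(|\Phi_h|)\le t$ for large $t$.

By (M), all the structures $A_{\bar\imath}$ are determined by the structure on $S\cup B_1\cup\dots\cup B_r$, with its partition and $\pi$. This description has $t^{O(1)}$ bits.

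Enumerate all descriptions of that size. For each description and each $\bar\imath$, build the corresponding structure with $m(\bar\imath)\le2^t$ copies. Run the model-checking algorithm on it and $\Phi_h$, stopping at the promised time bound. For each description, collect the positively answered tuples into a relation $R$, and test $\chi$ on $R$ directly. Accept if some test succeeds.

Acceptance certifies $n\in\Lambda$, however the algorithm behaves outside $\mathcal C$. Conversely, if $n\in\Lambda$, the correct description yields the least witness. The total time is $2^{b^{O(1)}}$. Thus NE ⊆ EXP, and padding gives NEXP = EXP.

This proves Theorem 1 apart from condition (7).

## 7. Two paths suffice

A *$(k,d)$-tree-model* of a graph is a rooted tree whose leaves are the vertices. All leaves have depth $d$ and carry one of $k$ colours, and adjacency depends only on the two colours and the distance in the tree. A graph class has bounded shrub-depth if and only if its members have such models for some fixed $k,d$ [6].

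**Proposition 11.** *If a flipped $2P_t$ has a $(k,d)$-tree-model, then $t\le(32k+1)^d$.*

*Proof.* Let $\rho(X)$ be the rank over $\mathbb F_2$ of the adjacency matrix between $X$ and its complement. This function is nonnegative and submodular. Let $\iota$ be the automorphism exchanging the two paths, and let $L_j$ be the $j$th layer.

For $J\subseteq[t]$, let $\partial J$ be the number of pairs $\{j,j+1\}\subseteq[t]$ with exactly one element in $J$. Then
$$\rho\Big(\bigcup_{j\in J}L_j\Big)\ge\partial J/2.\tag{$**$}$$
Indeed, adding the two rows of $L_j$ cancels the flips. On the columns of the first path, these sums form the biadjacency matrix of a disjoint union of paths with $\partial J$ edges. Its rank is the matching number, which is at least $\partial J/2$.

Let $a_i(j)$ be the set of depth-$i$ ancestors of the two vertices of $L_j$. We construct intervals $I_i\subseteq[t]$ with $|I_i|\ge t/(32k+1)^i$ on which $a_i$ is constant. Start with $I_0=[t]$.

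Given $I_i$, consider the one or two nodes in the constant value of $a_i$. Select each of their children independently with probability $1/2$, and let $X$ be the set of leaves below selected children.

The leaves below any set of children of one node form a set of rank at most $k$, because those of equal colour have the same neighbours outside the set. Hence $\rho(X)\le2k$ and $\rho(X\cap\iota X)\le4k$. The set $X\cap\iota X$ is a union of layers, indexed by some $J$. By $(**)$, we have $\partial J\le8k$.

For $j\in I_i$, we have $j\in J$ exactly when all nodes of $a_{i+1}(j)$ are selected. Given two distinct sets of size one or two, exactly one is fully selected with probability at least $1/4$. Taking expectations, $a_{i+1}$ changes at most $32k$ times along $I_i$. This gives $I_{i+1}$.

Finally $a_d(j)=L_j$, so $|I_d|=1$. ∎

Classes of bounded shrub-depth exclude large flipped half-graphs [11], so Proposition 11 gives (1) ⇒ (7). Every flipped $3P_t$ contains a flipped $2P_t$, so (7) ⇒ (1) follows from [11, Theorem 1.1]. This completes the proof of Theorem 1. ∎

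## 8. Proof of Theorem 2

We use the power graphs of Lozin, Razgon and Zamaraev [10]. Let $\nu$ be the $2$-adic valuation. Let $G$ be the graph on the positive integers in which distinct $x,y$ are adjacent if $|x-y|=1$ or $\nu(x)=\nu(y)$. Let $\mathcal P$ be the class of its finite induced subgraphs.

For $2^s>t$, the intervals $[1,t]$ and $[2^s+1,2^s+t]$ induce a flipped $2P_t$. So $\mathcal P$ has unbounded shrub-depth.

Adjacency in $G$ is a Boolean combination of equality, an equivalence relation and a relation of degree at most two. It is therefore stable, so $\mathcal P$ excludes all large flipped half-graphs.

It remains to bound $|X|$ in terms of $k$ when $G[X]$ is a $k$-flip of a path $Q$. Let $c:X\to[k]$ give the parts, and let $F$ be the symmetric $0/1$ matrix of the flip. For distinct $x,y\in X$,
$$[xy\in E(Q)]\equiv[\,|x-y|=1\,]+[\nu(x)=\nu(y)]+F(c(x),c(y))\pmod 2.$$

A *cell* is the set of elements of $X$ with a given valuation and colour. It is *large* if it has at least six elements.

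Let $x$ lie in a large cell and let $y\in X\setminus\{x\}$. Some member of that cell is different from $y$ and $y\pm1$ and is not adjacent to $y$ in $Q$. The displayed equation for that member gives $[\nu(x)=\nu(y)]=F(c(x),c(y))$. This has two consequences.

- The $Q$-neighbours of a vertex $x$ in a large cell lie in $\{x-1,x+1\}$.
- No two large cells have the same colour $\gamma$, since $F(\gamma,\gamma)$ would be both $1$ and $0$.

Let $j$ be the least valuation with no large cell. Then $j\le k$. Delete all cells of valuation at most $j$ that are not large. This removes at most $5k(k+1)$ vertices, so it suffices to bound the size of each remaining component $Q'$ of $Q$.

No remaining vertex has valuation $j$. Call a vertex *low* if its valuation is less than $j$, and *high* otherwise. Every low vertex lies in a large cell.

The integers of valuation $j$ cut the positive integers into intervals. Each interval has fewer than $2^{j+1}$ elements and contains at most one high vertex. A maximal run of low vertices in $Q'$, together with its neighbours in $Q'$, lies in one such interval. The run therefore has fewer than $2^{j+1}$ vertices and at most one high neighbour, so it contains an end of $Q'$.

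Thus the high vertices form a subpath that omits at most $2^{k+2}$ vertices of $Q'$. They are all even, so they induce a disjoint union of cliques in $G$. The subpath is a $k$-flip of that graph and hence has a $(k,2)$-tree-model. Since $P_{2t+1}$ contains an induced $2P_t$, Proposition 11 bounds its length in terms of $k$. ∎

## References

1. J. T. Baldwin, S. Shelah. Second-order quantifiers and the complexity of theories. *Notre Dame J. Formal Logic*, 1985.
2. M. Elberfeld, M. Grohe, T. Tantau. Where first-order and monadic second-order logic coincide. LICS 2012; arXiv:1204.6291.
3. R. Fagin, L. Stockmeyer, M. Vardi. On monadic NP vs. monadic co-NP. *Information and Computation*, 1995.
4. J. Gajarský, P. Hliněný. Kernelizing MSO properties of trees of fixed height, and some consequences. *LMCS*, 2015; arXiv:1204.5194.
5. J. Gajarský et al. Flipper games for monadically stable graph classes. ICALP 2023.
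6. R. Ganian, P. Hliněný, J. Nešetřil, J. Obdržálek, P. Ossona de Mendez. Shrub-depth: capturing height of dense graphs. *LMCS*, 2019; arXiv:1707.00359.
7. J. Jedelský. On first-order model checking parameterized by the number of variables. arXiv:2604.22493, 2026.
8. N. D. Jones, A. L. Selman. Turing machines and the spectra of first-order formulas. *J. Symbolic Logic*, 1974.
9. M. Lampis. Model checking lower bounds for simple graphs. *LMCS*, 2014; arXiv:1302.4266.
10. V. Lozin, I. Razgon, V. Zamaraev. Well-quasi-ordering versus clique-width. *J. Combin. Theory Ser. B* 130, 2018.
11. N. Mählmann. Forbidden induced subgraphs for bounded shrub-depth and the expressive power of MSO. ICALP 2025; arXiv:2501.13903.
12. P. Ossona de Mendez, M. Pilipczuk, S. Siebertz. Transducing paths in graph classes with unbounded shrubdepth. *European J. Combin.*, 2025.
13. W. Przybyszewski, S. Toruńczyk. Flipping and forking. arXiv:2505.16745, 2025.
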